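\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}
\title{Galois foliations and periodic transformations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerveau and D\'eserti showed that the Gauss map of a generic quadratic foliation is the quotient by a Geiser involution. We classify, in every degree, the plane foliations whose Gauss map is the quotient by a finite group. They come either from finite subgroups of $\mathrm{PGL}_2(\C)$ or from del Pezzo surfaces of degree at most $4$. In particular, the cubic foliations that produce a trivolution form exactly two irreducible components, both rational of dimension $9$.

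\medskip
\noindent\textsc{R\'esum\'e.} Nous classons en tout degr\'e les feuilletages du plan dont l'application de Gauss est galoisienne. En degr\'e $3$ ils forment deux composantes irr\'eductibles, rationnelles et de dimension $9$.

\medskip
\noindent\emph{Mathematics Subject Classification. --- 14E07, 37F75.}
\end{abstract}
\maketitle

\section{Introduction}

\noindent In this text we determine the foliations of $\PP^2(\C)$ whose tangencies with a general line form an orbit of a finite group of birational maps. These are called Galois foliations, and $\mathbb G_d$ denotes the set of those of degree $d$.

\noindent Every quadratic foliation is Galois, and Cerveau and D\'eserti proved that the generic one yields the Geiser involution of its seven singular points (\cite{CD}). In degree $3$ they gave a criterion, examples, and a local description of the homogeneous case. They asked for a complete description of $\mathbb G_3$, and in particular whether it is irreducible or rational. Beltr\'an, Falla Luza, Mar\'in and Nicolau introduced the general notion and asked for the components of $\mathbb G_d$ (\cite{BFMN}). They classified the homogeneous Galois foliations, and built in each degree a family which they expected to be a component. They also proved that $\mathbb G_3$ has at least two components. The genus of a Galois foliation, and the reduction to one variable in the presence of a continuous symmetry, are taken from their article.

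\noindent We show that the genus is always $0$ or $1$ (Theorem \ref{main}). In genus $0$ the foliation is homogeneous or a limit of homogeneous ones. In genus $1$ the Gauss map is given by anticanonical curves on a del Pezzo surface, as in Geiser's case, and $d\le4$. This gives all the components of $\mathbb G_d$, with explicit vector fields (Corollary \ref{comp}). There are two for $d=3$ and five for $d=4$. For $d\geq5$ there is one for each conjugacy class of subgroups of order $d$ in $\mathrm{PGL}_2(\C)$.

\noindent Most of the work consists in excluding higher genus. A singular point of large multiplicity produces a Galois self-map of $\PP^1$ with many parabolic fixed points. Such a map has at most three critical values, and a theorem of Fatou then bounds the multiplicity.

\section{Some definitions and notation}

\subsection{Galois foliations}

Let $\F$ be a foliation of degree $d\geq3$. Its Gauss map $\mathcal G\colon\PP^2\dashrightarrow\Pd$ has degree $d$. In an affine chart it is given by the slope $a=\mathrm dy/\mathrm dx$ and by $b=y-ax$.

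\begin{defi}
The foliation is \textsl{Galois} if $\K=\C(x,y)$ is a Galois extension of $\Bbbk=\C(a,b)$. We denote the group by $G$, and write $x_h=x\circ h$ for $h\in G$.
\end{defi}

The set $\mathbb G_d$ is closed in the space of foliations of degree $d$, and $G$ is constant on its connected components (\cite[Theorem B]{BFMN}).

A rational function $\phi(t)$ is \textsl{Galois} if $\C(t)/\C(\phi)$ is. By Klein's classification its group is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. If $\deg\phi\geq2$, there are two critical values in the cyclic case and three otherwise. We put $\jj=\mathrm e^{2\ii\pi/3}$ and $\mathrm R=x\partial_x+y\partial_y$.

\subsection{The associated surfaces}

Let $\F$ be Galois. Let $\beta\colon Y\to\PP^2$ be the minimal resolution of the indeterminacies of $\mathcal G$. Let $N$ be the normalization of $\Pd$ in $\K$, and $X$ the minimal desingularization of $N$. There are morphisms $Y\to X\to N\to\Pd$, and $G$ acts on $X$ and on $N$. All the maps to $\Pd$ are denoted by $\pi$.

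Let $H$ and $L$ be the transforms of general lines of $\PP^2$ and $\Pd$; thus $L^2=d$ and $H\cdot L=d+1$. For $p\in\PP^2$ put $C_p=\pi^*\check p$, where $\check p$ is the dual line. The \textsl{genus} $g$ of $\F$ is that of a general $C_p$. The multiplicities $m_i$ of the base points of $\mathcal G$ satisfy
\begin{equation}\label{noether}
\textstyle\sum m_i^2=d^2+d+1,\qquad\sum m_i=2d+2g+1.
\end{equation}
A curve contracted by $\pi$ is called \textsl{null}. We shall use three elementary facts.

\smallskip
\noindent\textbf{(F1)} The null curves above $q\in\Pd$ lie in the total transform of the line $q$. So they form trees on every smooth model dominating $Y$, and those not contracted by $\beta$ are the invariant lines. No $\beta$-exceptional $(-1)$-curve of $Y$ is null. Hence each positive-dimensional fibre of $Y\to X$ contains an invariant line of self-intersection $-1$. Such a line carries two base points whose multiplicities add up to $d+1$.

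\smallskip
\noindent\textbf{(F2)} On a non-invariant line $D$, the map $\mathcal G$ has the left inverse $q\mapsto q\cap D$. So $\mathcal G|_D$ is birational onto its image, and is an embedding above $\Pd\setminus\{D\}$. In particular $H$ is a smooth rational curve on $X$. If $\mathcal G(D)$ is a conic, it passes through the point $D$; hence at most two lines of a pencil are sent onto the same conic.

\smallskip
\noindent\textbf{(F3)} On a general $C_p$ the map $\pi$ is the projection from $p$, so $(H-L)|_{C_p}\sim p$. If $g\geq1$, the class of $H$ on $X$ therefore determines $\beta$, and so $\F$.

\begin{rem}\label{sym}
Suppose that $g\geq1$, that $\K=\Bbbk(\omega)$, and that $b/a^2\in\C(\omega)$. The group $(\omega,a)\mapsto(\omega,ca)$ acts on $X$ and on $\Pd$, and acts trivially on $\mathrm{Pic}\,X$. By (F3), $\beta$ is equivariant. Comparing invariants, we get $\C(\omega)=\C(y/x^2)\ni ax/b$. If instead $b+a^2/4\in\C(\omega)$, the translations of $a$ give $\C(\omega)=\C(y-x^2)\ni x-a/2$.
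\end{rem}

\subsection{Singular points}

Let $s$ be a singular point, $\nu$ its multiplicity, and $\sigma$ the exceptional curve of its first blow-up. The non-null components of $C_s$ are conjugate under $G$. So they have the same multiplicity $e$ and the same degree $f$ over $\check s$, and their stabilizers have order $ef$. Let $T$ be the set of those contracted to $s$ by $\beta$; the other curves contracted to $s$ are null. The integer $\tau=ef\,|T|$ is the order of tangency at $s$ with a general line through $s$. It equals $\nu$ or $\nu+1$.

\section{Examples and classification}

\subsection{Klein foliations}

We call \textsl{Klein foliation} a foliation given in some affine chart by
$$\mathrm dy/\mathrm dx=\phi(t),\qquad t=l_1/l_2,$$
where $l_1,l_2$ are non-proportional affine functions and $\phi$ is Galois of degree $d$. Since $\K=\C(t,b)$, it is Galois with the group of $\phi$. It is homogeneous unless the base point of the pencil $t$ is at infinity. The homogeneous ones, and those with cyclic group, appear in \cite{BFMN}. Let $\mathcal K_G$ be the set of Klein foliations with group $G$.

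\subsection{Foliations and del Pezzo surfaces}

In the next two examples the $\ell_i$ are linear forms on $\Pd$.

\begin{eg}\label{ex3}
Consider a smooth cubic surface $w^3=\ell_0^3+\ell_1\ell_2\ell_3$, and put $x=(w-\ell_0)/\ell_1$, $y=(\jj\ell_0-w)/\ell_2$. Then
$$x\ell_1+y\ell_2+(1-\jj)\ell_0=0,\qquad\jj xy(x\ell_1-\jj y\ell_2)=\ell_3.$$
These relations are linear in the $\ell_i$. So $(x,y)$ is birational, and the triple cover is the Gauss map of a vector field
\begin{equation}\label{D3}
xy(x\partial_x-\jj y\partial_y)+c_1\partial_x+c_2\partial_y+c_3\mathrm R,
\end{equation}
where the $c_i$ are general if $\ell_3$ is.
\end{eg}

\begin{eg}\label{ex4}
Consider the $(\Z/2)^2$-cover $w_1^2=Q_1$, $w_2^2=Q_2$, branched along two general conics. Choose a singular conic $\ell_1\ell_2$ of their pencil and a common tangent $\ell_0$. After rescaling,
$$4Q_1=(\ell_1+\ell_2)^2+\ell_0\ell_3,\qquad4Q_2=(\ell_1-\ell_2)^2+\ell_0\ell_3.$$
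Define $x,y$ by $x/y=(w_1-w_2)/\ell_1$ and $x\ell_1+y\ell_2+\ell_0=0$. Squaring $2w_1=\ell_1x/y+\ell_2y/x$ gives $(x^2-y^2)(x\ell_1-y\ell_2)+x^2y^2\ell_3=0$. So the cover is the Gauss map of
\begin{equation}\label{D4}
(x^2-y^2)(x\partial_x-y\partial_y)+x^2y^2(c_1\partial_x+c_2\partial_y+c_3\mathrm R).
\end{equation}
The singular points of multiplicity at least $2$ are dual to $\ell_0,\ell_1,\ell_2$. Hence the $3\times4$ choices give twelve distinct foliations.
\end{eg}

\begin{eg}
For the vector field
\begin{equation}\label{Dpm}
x\big((1-\ii)y-(3+\ii)x^2\big)\partial_x+(y-x^2)^2\partial_y,
\end{equation}
put $t=y/x^2$ and $\omega=(t+1-2\ii)/(t-1)$. Then $b/a^2$ is a constant multiple of $(t+1)(t-\ii)(t-1-2\ii)/(t-1)^4$, hence of $1-\omega^4$. As $\K=\C(a,\omega)$, the foliation is Galois with group $\Z/4$. So is its complex conjugate.
\end{eg}

Let $\mathcal D_3$, $\mathcal D_4$, $\mathcal D_4^+$, $\mathcal D_4^-$ be the closures, in the spaces of foliations of degree $3$ or $4$, of the sets of foliations projectively equivalent to (\ref{D3}), (\ref{D4}), (\ref{Dpm}) and the conjugate of (\ref{Dpm}).

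\subsection{The classification}

\begin{thm}\label{main}
A Galois foliation $\F$ of degree $d\geq3$ has genus $0$ or $1$.
\begin{itemize}
\item If $g=0$, it is a Klein foliation.
\item If $g=1$, then $d\le4$, $L=-K_X$, and $\F$ belongs to $\mathcal D_3$, $\mathcal D_4$, $\mathcal D_4^+$ or $\mathcal D_4^-$.
\end{itemize}
In particular, a foliation of degree at least $5$ is Galois if and only if it is a Klein foliation.
\end{thm}

\begin{cor}\label{comp}
The irreducible components of $\mathbb G_d$ are the following.
\begin{itemize}
\item For $d=3$: $\mathcal K_{\Z/3}$ and $\mathcal D_3$. Both are rational of dimension $9$.
\item For $d=4$: $\mathcal K_{\Z/4}$, $\mathcal K_{(\Z/2)^2}$, $\mathcal D_4$, $\mathcal D_4^+$, $\mathcal D_4^-$, of dimensions $9,10,10,7,7$.
\item For $d\geq5$: the $\mathcal K_G$ with $|G|=d$, of dimension $9$ if $G$ is cyclic and $10$ otherwise. There is one for odd $d$, three for $d=12,24,60$, and two for the other even $d$.
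\end{itemize}
\end{cor}

\section{Galois maps of the line}

We use Fatou's theorem in the following form (\cite[\S10]{Mi}). For a rational map of degree at least $2$, a fixed point of multiplicity $\mu\geq2$ has $\mu-1$ parabolic basins. All these basins are disjoint, and each contains a critical value which is not a fixed point.

For coprime integers $0<r<n$ put $S(u)=(1+u)^{n-r}/u^n$. Outside $\{0,-1,\infty\}$ its only critical point is $u^*=-n/r$, which is simple.

\begin{lem}\label{line}
\textup{(a)} If $\varrho(w)$ is nonconstant and $w+\varrho^2$ is Galois, then $w+\varrho^2$ has degree $2$ or $4$ and its poles are double.

\textup{(b)} Let $u(t)$ have degree $m\geq1$, and suppose that $\phi=S(u)/t$ is Galois. Then $\deg\phi\geq nm-1$. If $\phi$ has a single zero, then $m=1$ and $\phi(0)\neq0,\infty$. Otherwise its zeros are simple, $\deg\phi\le4$, and either $n=2$, $m\le2$ or $n=3$, $m=1$.
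\end{lem}

\begin{proof}
(a) All poles have the same order, so $\varrho(\infty)=\infty$ and $\infty$ is a fixed critical value. The zeros of $\varrho$ give at least $\deg\varrho$ basins. So $\deg\varrho\le2$, and equality requires three critical values, that is, the group $(\Z/2)^2$.

(b) The poles of $\phi$ are the zeros of $u$, together with $0$ if $u(0)\neq-1,\infty$. A pole in $\C^*$, at $0$ or at $\infty$ has order congruent to $0$, $1$ or $-1$ modulo $n$ respectively. Thus $nm-1\le\deg\phi\le nm+1$, and $nm+1$ occurs only if $\phi(0)=\infty$.

Every point $t\neq0$ where $u=-1$ or $u=\infty$ is a zero of $\phi$. If there is a single zero, one of these two fibres of $u$ is $\{0\}$, and the order $(n-r)m-1$ or $rm-1$ of $\phi$ at $0$ vanishes. This is the first case.

Suppose now that there are several zeros. If they are simple and $n\geq3$, the fibre with exponent $c=\max(r,n-r)\geq2$ must be $\{0\}$, with $cm-1\le1$, and the other exponent must be $1$. So $n=3$ and $m=1$.

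A solution of $u=u^*$ of multiplicity $\mu$ is a fixed point of multiplicity at least $2\mu$ of
$$\Phi=S(u^*)/\phi=t\,S(u^*)/S(u).$$
So $m$ is at most the number of non-fixed critical values of $\Phi$. We distinguish cases according to the poles of $\phi$.

\emph{One pole.} The group is cyclic, the zeros are simple, and $m\le2$. If the pole is $0$, it is a fixed critical value of $\Phi$ and $m=1$. The conclusion follows.

\emph{Poles at $0$ and $\infty$.} Then $n=2$ and there is no other pole. Their common order $2i+1$ equals $m$. If $i>0$, then $0$ is a fixed critical value and $m\le2$, which is absurd. So $m=1$ and $\deg\phi=2$.

Otherwise all poles lie in $\C^*$. Since $m\le3$, there are $m$ of them, each of order $n$.

\emph{Two poles.} The group is dihedral, and we only have to exclude double zeros. In that case $\phi=c(w^n+1)^2/w^n$ in a suitable coordinate $w$, and $u$ is invariant under some $\iota\colon w\mapsto c'/w$. So $\phi/\phi_\iota=t_\iota/t$. The left side is $1$ or has degree $2n\geq4$. The right side is not $1$ and has degree at most $2$.

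\emph{Three poles.} Then $n=2$ and the group is $S_3$; we show that this cannot happen. The function $\rho=1+2/u$ has three simple poles and satisfies $\rho^2=1+4t\phi$. It is not $A_3$-invariant, since $t$ is not. For each involution $\iota$, the functions $\rho\pm\rho_\iota$ are nonzero and have degree at most $3$. The point $P_0$ where $t=\infty$ is a zero of $\phi$. At the other zeros $\rho=\pm1$, with at least the same multiplicity.

If the zeros are triple, $\rho$ is then $A_3$-invariant. So let $\{P_0,P_1,P_2\}$ be the $A_3$-orbit of $P_0$. If the zeros are double and $\iota$ fixes $P_0$, one of $\rho\pm\rho_\iota$ vanishes twice at both $P_1$ and $P_2$, which is too many zeros. If they are simple, the same count forces $\rho(P_1)\rho(\iota P_1)=-\rho(P_2)\rho(\iota P_2)$ for all three involutions. Then $\rho$ is constant on the second $A_3$-orbit of zeros, so it is again $A_3$-invariant.
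\end{proof}

\section{Foliations of genus $0$ and $1$}\label{low}

\subsection{Genus $0$}

If $g=0$, the system $|L|$ embeds $N$ as a surface of degree $d$ in $\PP^{d+1}$. By del Pezzo's theorem this is the Veronese surface or a scroll, possibly a cone. The first is excluded because $H\cdot L=5$ would be even.

The ruling $F$ of the scroll is unique, hence $G$-invariant. Its members are sent isomorphically to lines, so $G$ acts faithfully on its base $\PP^1_t$. The quotient $\phi(t)$ defines a pencil of lines in $\Pd$. Taking its base point as the line at infinity of $\PP^2$, we get $a=\phi(t)$. As a function of $(x,y)$, $a$ has degree $d$ or $d+1$. So $t$ has degree $1$, and $\F$ is a Klein foliation.

\subsection{Genus $1$: the degree}

Since $X$ is rational, $\Lambda=K_X+L$ satisfies $h^0(\Lambda)=g$. For $g\geq1$ it is nef, because a curve negative against it would be a null $(-1)$-curve.

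Let $g=1$. Then $\Lambda\cdot L=0$, so $\Lambda=0$. Thus $X$ is a weak del Pezzo surface of degree $d\le9$, and $H^2=d-1$ on $X$ by adjunction. We use the standard facts on these surfaces (\cite[Ch.~8]{Do}).

The Riemann--Hurwitz formula on $C_p$ excludes $d=5,7$. On $\PP^2$, $\mathbb F_0$ and $\mathbb F_2$ the class $L$ is divisible, which contradicts $(H-L)\cdot L=1$. On $\mathbb F_1$ the negative curve would be $G$-invariant, hence proportional to $L$. This excludes $d=8,9$.

Suppose $d=6$. Then $|H|$ maps $X$ onto a quintic scroll, whose ruling $F_1$ satisfies $H\cdot F_1=1$ and $L\cdot F_1=2$. There are exactly three conic classes $F_1,F_2,F_3$, and their sum is $L$. By (F2) the stabilizer of $F_1$ acts faithfully on its base and has order at most $2$. So $G$ is transitive on the $F_i$, and the stabilizer is generated by an involution $\iota$.

The branching indices of $C_p\to\check p$ are $(2,3,6)$ or $(2,2,2,2)$. In both cases the fixed curve $I$ of $\iota$ has $L\cdot I=4$. On the other hand $I\cdot F_1=0$. If $\iota$ preserves $F_2$ and $F_3$, then $L\cdot I=0$ for the same reason. If it exchanges them, the birational morphism $(F_2,F_3)$ sends $I$ into the diagonal of $\PP^1\times\PP^1$, so $L\cdot I\le2$. Both are absurd, and therefore $d\le4$.

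\subsection{Genus $1$: normal forms}

The branching indices are now $(3,3,3)$, $(2,2,2,2)$ or $(4,4,2)$. Accordingly $N$ is given by
$$w^3=\text{cubic form},\qquad\{w_1^2=Q_1,\ w_2^2=Q_2\},\qquad\text{or}\qquad\{w_1^2=Q,\ w_2^2=w_1\ell\},$$
with reduced branch curve.

We first reduce to a general branch curve. The class $M=H-L$ has $M^2=-3$ and $M\cdot L=1$, so $\chi(M)=0$. By (F3), $h^0(M)=0$, and for degree reasons $h^2(M)=h^2(M-L)=0$. Hence $h^1(M)=0$. The map $\beta$ is a section, with finitely many zeros, of $\mathcal E=\pi^*\Omega^1_{\Pd}(1)\otimes\mathcal O(H)$. The Euler sequence
$$0\to\mathcal O(M-L)\to\mathcal O(M)^3\to\mathcal E\to0$$
gives $h^1(\mathcal E)=0$.

Now deform the branch curve. Du Val singularities admit a simultaneous resolution after a finite base change (\cite[Theorem 4.28]{KM}). The class $H$ extends to the resolved family, and then so does the section. The deformed $\beta$ is birational, since on $C_p$ the equation $\beta=p$ is the vanishing of a section of $M|_{C_p}$, which has degree $1$. So $\F$ is a limit of Galois foliations with general branch curve, and it suffices to treat those.

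\emph{Group $\Z/3$.} The system $|H|$ maps the smooth cubic surface onto a smooth quadric. So $H=2L-\Gamma-\Gamma'$ for two skew lines $\Gamma,\Gamma'$. They lie above two inflection tangents $\ell_1,\ell_2$. For exactly one ordering they can be written $\{\ell_1=w-\ell_0=0\}$ and $\{\ell_2=w-\jj\ell_0=0\}$, where $\ell_0$ joins the two flexes. By (F3), $\F$ is the foliation of Example \ref{ex3}.

\emph{Group $(\Z/2)^2$.} Now $|H|$ maps $X$ onto a smooth cubic scroll with ruling $F$, and $\Gamma=L-H+F$ is a line with $\Gamma\cdot F=1$. The conic pencils of $X$ come from the rulings of the five singular quadrics containing it. Those from $w_i^2=Q_i$ are excluded by (F2), since their conics cover lines twice. Up to $G$, the pencil $F$ is thus $(w_1-w_2)/\ell_1$ for one of the three singular conics $\ell_1\ell_2$.

Above each common tangent lie four of the sixteen lines. Two of these four meet $F$, and they are exchanged by $(w_1,w_2)\mapsto(-w_1,-w_2)$, which preserves $F$. So there are at most twelve classes $H$ up to $G$, and Example \ref{ex4} accounts for all of them.

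\emph{Group $\Z/4$.} In suitable coordinates $\K=\Bbbk(\omega)$ with $b/a^2=1-\omega^4$. By Remark \ref{sym}, $t=y/x^2$ is a M\"obius function of $\omega$, and $z=b/(ax)\in\C(\omega)$ satisfies $z(z+1)=t(1-\omega^4)$. The poles of the left side have even order. So the pole of $t$ is a root of $1-\omega^4$, say $\omega=1$, and $z$ is a quadratic polynomial.

At $-1,\ii,-\ii$ it takes values in $\{0,-1\}$. Moreover $z(\ii)\neq z(-\ii)$, since $t$ is not even. This leaves four solutions. The coordinates are unique up to scalings and $(x,y)\mapsto(x/y,1/y)$, which replaces $z$ by $-1-z$. We get exactly two orbits, those of (\ref{Dpm}) and of its conjugate.

\section{Foliations of higher genus}

We now assume $g\geq2$ and seek a contradiction.

\subsection{A bound on the genus}

\begin{pro}\label{bound}
One has $2g-2<d$.
\end{pro}

\begin{proof}
Suppose that $\lambda=(2g-2)/d\geq1$. Let $B=\sum(1-1/e_i)B_i$, where the $B_i$ are the branch curves and the $e_i$ their indices. By Riemann--Hurwitz, $\deg B=\lambda+2$. Let $\mathcal R\sim K_X+3L$ be the ramification divisor on $X$. The divisor $\Delta=\pi^*B-\mathcal R$ is supported on null curves, and $\Lambda\equiv\lambda L-\Delta$. Since $\Lambda$ is nef, $\Delta\geq0$ and $-\Delta^2\le\lambda^2d$. Since $K_X\cdot H\le-3$,
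\begin{equation}\label{lower}
\Delta\cdot H\geq(\lambda-1)(d+1)+3>0.
\end{equation}
The invariant class $(d+1)L-\sum_{h\in G}h(H)$ is orthogonal to $L$. It is therefore represented by a $\mathbb Q$-divisor $Z$ supported on null curves. We have $Z^2=-d\,H\cdot Z$ and $\Lambda\cdot Z=-\Delta\cdot Z=d\,\Delta\cdot H$.

Suppose that $H$ meets the null curves above $q$. By (F2) it meets just one of them, $E_q$, transversally, and the maximal ideal of $q$ has order $1$ along $E_q$. So $E_q$ is unramified over a divisor obtained by $n_q$ blow-ups along a smooth germ. Its coefficient in $\mathcal R$ is $n_q$. Its coefficient in $Z$ is also $n_q$: the sum of the $n_q$ total exceptional divisors pulls back to a divisor having the same intersections as $Z$ with the null curves above $q$.

Hence $H\cdot Z\le H\cdot\mathcal R\le3d$. The Cauchy--Schwarz inequality gives $\Delta\cdot H\le\lambda\sqrt{3d}\le\lambda d$, so $\lambda\le d-2$ by (\ref{lower}).

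Let $Z'$ be the null part of $\pi^*B$. Along the conjugates of the $E_q$, the divisor $Z'-Z$ has the same coefficients as $\Delta$. It has non-positive intersection with the other null curves. By negative definiteness it is effective. By (\ref{lower}) its support contains a whole connected component of the null locus on which $\Delta\neq0$, and $\Lambda$ is not numerically trivial there. Therefore
$$d\,\Delta\cdot H=\Lambda\cdot Z<\Lambda\cdot Z'\le\Lambda\cdot\pi^*B=d\lambda(\lambda+2).$$
With (\ref{lower}) this gives $(\lambda-1)(\lambda-d+2)>0$, contradicting $1\le\lambda\le d-2$.
\end{proof}

\subsection{Pencils of conics}

\begin{pro}\label{big}
The system $|\Lambda|$ is not composed with a pencil. In particular $g\geq3$, and $K+L$ is positive on every nonzero nef class of $X$ or $Y$.
\end{pro}

\begin{proof}
Otherwise its moving part is $(g-1)F$, where $F$ is a $G$-invariant pencil with $L\cdot F=2$. Let $t$ be a parameter of $F$, and $\phi(t)$ a generator of $\C(t)^G$. Note that $(g-1)H\cdot F\le\Lambda\cdot H\le d-2$.

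\emph{Suppose that $\pi(F)$ is a conic.} Then $\deg\phi=d$, $\K=\Bbbk(t)$, and $\phi$ defines a pencil of conics in $\Pd$. If this pencil contains no double line, $C_p\to\PP^1_t$ has $2d$ branch points. Then $g=d-1$ and $H\cdot F=1$, so $d$ lines of a pencil have the same image. This contradicts (F2).

So we may take $\phi=b/a^2$ or $\phi=b+a^2/4$. Then $2g+2=d+\epsilon$, where $\epsilon$ is the number of poles of $\phi(t)$ of odd order. By Remark \ref{sym} we may write $\phi=(1+u)/(u^2t)$ or $\phi=t+\varrho^2$, with $u,\varrho\in\C(t)$. So $\epsilon\le2$, and $d\le4$ by Lemma \ref{line}. Since all poles have the same order, $(d,\epsilon)\neq(4,2)$. Hence $g\le1$.

\emph{Suppose that $F$ covers a line twice.} We may take $a=\phi(t)$, with $\deg\phi=d/2\geq2$. As $a$ has degree $d$ or $d+1$ in $(x,y)$, the function $t=Q_1/Q_2$ defines a pencil of conics in $\PP^2$. Let $D_t=A_0+tA_1+t^2A_2$, with $A_i\in\C[a,b]$, be the adjugate of $Q_1-tQ_2$. Then $\K=\C(t,b,\sqrt{D_t})$.

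Since $\K/\Bbbk$ is Galois, the roots in $b$ of $D_t(\phi(t),b)$ are defined over $\C(a)$. If $d\geq6$, the functions $1,t,t^2$ are independent over $\C(a)$. So the $A_i$ have a common factor, which is absurd.

Thus $d=4$ and $g=2$, and we may assume $a=t^2$. View $H^0(\Lambda)$ as the space of $2$-forms with poles on $a=\infty$. It is spanned by $\eta$ and $t\eta$, where
$$\eta=\mathrm dx\wedge\mathrm dy/Q_2=c\,\mathrm dt\wedge\mathrm db/\sqrt{D_t}.$$
This space is stable under an element of $G$ sending $t$ to $-t$, so $\eta$ is an eigenvector. Hence $A_1=0$ or $A_0+aA_2=0$.

If $A_1=0$, the matrix $(Q_1-tQ_2)(A_0+t^2A_2)$ is scalar, so all the products $Q_iA_j$ are scalar. As the pencil contains two non-proportional invertible matrices, $A_0=A_2=0$, which is absurd. If $A_0+aA_2=0$, then $A_0=al$ and $A_2=-l$ with $l$ affine. These conics are singular, and singular adjugates have rank at most $1$. This forces $l=0$. Then $Q_1$ and $Q_2$ are double lines, which is absurd too.
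\end{proof}

\subsection{Valuations at a singular point}

Fix a singular point $s$ and a line $q$ through it. Choose coordinates with $s=(0,0)$ and $q=\{y=0\}$. In $\Pd$ we then have $\check s=\{b=0\}$ and $q=\{a=b=0\}$. Put
$$u=ax/b,\qquad\text{so that}\qquad1+u=y/b.$$
We identify divisorial valuations $v$ of $\K$ with curves $E$ on suitable models, and denote stabilizers by $G_E$. The points of $E$ are its \textsl{directions} in the dual graph. We refer to \cite{FJ} for trees of valuations.

We say that $E$, lying above $q$, has \textsl{level} $n/r\geq1$ if $\phi=b^r/a^n$ is nonconstant on $E$. The valuations of a given level are the extensions of one monomial valuation of $\Bbbk$. So they are conjugate, and $\phi|_E$ is Galois. For $n/r>1$ and $t=y^{n-r}/x^n$ we have the identity
\begin{equation}\label{key}
t\,\phi=S(u).
\end{equation}
Suppose that $E$ has level $>1$ and that $u|_E$ is nonconstant. Then $E$ is centred at $s$. If $t|_E$ is nonconstant, $E$ is \textsl{monomial} in $(x,y)$. In that case $t$ is a coordinate on $E$ and Lemma \ref{line}(b) applies. Moreover $G_E$ acts faithfully on $E$, since $v(a),v(b)$ generate the same group as $v(x),v(y)$. If $t|_E$ is constant, we call $E$ a \textsl{fold}.

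A finite group acting on a tree has a fixed point. This gives the following principle.
\begin{itemize}
\item[$(*)$] Of two curves in a tree of null curves, at least one has a stabilizer which fixes the direction towards the other. In particular, if $G_E$ moves a direction of $E$, the null curves issuing from it include no conjugate of $E$.
\end{itemize}
For the second assertion, apply the first to the nearest conjugate.

A valuation centred at $s$ with $v(y)>v(x)=1$ is given by an expansion $y=\gamma(x)+wx^\kappa$. Here $\gamma$ is a Puiseux polynomial with exponents smaller than $\kappa$, and $w$ is transcendental. A power of $w$ is a coordinate on $E$, and $\infty$ is the direction of $\sigma$. We write $\sim$ for equality of leading terms, and define $\varrho$ and $\alpha$ by
$$a-\gamma'(x)\sim\varrho(w)x^\alpha.$$
If $h\in G_E$ and $x_h\sim x$, take fractional powers with $x_h^c\sim x^c$. Then $y_h=\gamma_h(x_h)+w_hx_h^\kappa$, where $\gamma_h$ is a conjugate of $\gamma$. A direction other than $\infty$ is called \textsl{empty} if it leads to no member of $T$ and to no invariant line.

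\begin{lem}\label{pole}
Let $h\in G_E$ and $\delta=x_h-x$, with $v(\delta)>1$ and $v(\gamma''\delta)>\alpha$. Let $w_1$ be a finite zero of $\varrho$ and $P$ its direction. If $P$ and $h(P)$ are empty, then $\gamma_h=\gamma$ and $w_h(w_1)=w_1$. In particular $h(P)=P$.
\end{lem}

\begin{proof}
From $y_h-y=a\delta$ and Taylor's formula we get
$$(a-\gamma'(x))\,\delta\sim(\gamma_h-\gamma)(x_h)+w_hx_h^\kappa-wx^\kappa.$$
If the conclusion fails, the leading coefficient on the right does not vanish at $w_1$. Choose $i,j>0$ with $v(\delta^i/x^j)=0$. Then $(\delta^i/x^j)|_E$ has a pole at $P$.

On a $G$-equivariant model, contract the null curves issuing from $P$. Near the resulting normal point $x$ and $x_h$ are regular, and $x$ vanishes only on $E$. So $\delta^i/x^j$ is regular there, a contradiction.
\end{proof}

\begin{lem}\label{fold}
A fold has level $2$ and stabilizer of order $2$. In particular $u|_E$ has degree $1$, and $\phi|_E$ has two simple zeros.
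\end{lem}

\begin{proof}
\emph{Step 1: we may assume $u(\infty)\neq u^*$.} If $u(\infty)=u^*$, decrease $\kappa$ until $u$ ceases to be the constant $u^*$ or the valuation becomes monomial. By (\ref{key}) we reach a conjugate of $E$. In the direction of $E$ we have $u=u^*$, and $\phi$ takes a critical value of $\phi|_E$, so it is ramified. By (\ref{key}) again, $t$ cannot be a coordinate there. So we have reached a fold nearer to $\sigma$, and we repeat.

\emph{Step 2: the level is $2$.} Since $a=\frac yx\cdot\frac u{1+u}$, the zeros of $\varrho$ are the points where $u=u^*$. The elements of $G_E$ fixing $u|_E$ permute these points transitively. They satisfy the inequalities of Lemma \ref{pole}, because $x=ub/a$.

If there were several such points, by $(*)$ their directions would contain no conjugate of $E$. As $\phi\neq0,\infty$ there, they would be empty, contrary to Lemma \ref{pole}. So there is a single point $P$, where $\phi$ has ramification index $2\deg u$. Hence $S$ takes the value $S(u^*)$ only at $u^*$. It follows that $n=2$ and that $G_E$ fixes $P$.

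\emph{Step 3: a path issuing from $P$.} Denote the data of $E$ by $\gamma_0=cx^2+\cdots$ and $\kappa_0>2$; there $\alpha=1$. Increase $\kappa$ as in Newton's algorithm for the equation $a(x,y)=\gamma_0'(x)$, always following a finite zero of the leading coefficient. This is possible, because after the start that coefficient has a pole at $\infty$.

Along the path, $\alpha$ grows at least as fast as $\kappa$. We stop when $2\alpha=\kappa$. Before that $\alpha<\kappa_0-1$, and at the end $\alpha\le\kappa_0-1$. So using the current $\gamma$ instead of $\gamma_0$ leaves $\varrho$ unchanged, except for an additive constant at the end.

Let $E'\neq E$ be a valuation of the path, and $\check\gamma$ the Legendre transform of its $\gamma$, defined by $\check\gamma(\gamma'(\xi))=\gamma(\xi)-\xi\gamma'(\xi)$. Then $a\sim2cx$, and Taylor's formula gives $b-\check\gamma(a)\sim\Phi(w)x^{2\alpha}$, where
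$$\Phi=\varrho^2/4c\quad\text{if }2\alpha<\kappa,\qquad\Phi=w+\varrho^2/4c\quad\text{if }2\alpha=\kappa.$$
Let hats denote completions at $E'$, and let $l$ be a common denominator of the exponents. The field $\Omega=\C(w)((x^{1/l}))=\hat\K(a^{1/l})$ is Galois over $\hat\Bbbk$. It is unramified over $\hat\Bbbk(a^{1/l})$, whose residue field is $\C(\Phi)$. So $\Phi$ is Galois. Its group $G^0$ is normal in $\mathrm{Gal}(\Omega/\hat\Bbbk)$ and embeds in $G_{E'}$.

\emph{Step 4: $G_E$ fixes the whole path.} Suppose that it fixes $E'$, where $2\alpha<\kappa$, but moves the forward direction $w_1$. As in Step 2, this direction and its conjugates are empty. Apply Lemma \ref{pole} to the elements of $G^0$ that fix $\varrho$: it shows that $w_1$ is the only zero of $\varrho$. So $G^0$ is cyclic, with fixed points $w_1$ and $\infty$. By normality $G_{E'}$ preserves this pair of directions. Since $G_E$ fixes $\infty$, it fixes $w_1$, a contradiction.

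\emph{Step 5: the end of the path.} Here $[\Omega:\hat\K]$ is the number of $l$-th roots of unity preserving $\gamma$. Likewise $[\hat\Bbbk(a^{1/l}):\hat\Bbbk]$ is the number of those preserving $\check\gamma$ modulo $a^\kappa$. These numbers agree, because the Legendre transform is equivariant and invertible modulo order $\kappa$. So $G_{E'}=G^0$. By Lemma \ref{line}(a) the stabilizer of $\infty$ in $G^0$ has order $2$. It contains $G_E$, which is nontrivial by (\ref{key}).
\end{proof}

\subsection{Multiplicities of the singular points}

Proposition \ref{big}, applied to the pencil of lines through $s$, gives $\nu\le d-2$.

Let $\Gamma\in T\setminus\{\sigma\}$, and take for $q$ its \textsl{tangent}, so that $v_\Gamma(y)>v_\Gamma(x)$. Then $u\equiv-1$ on $\Gamma$, and $v_\Gamma(x)=v_\Gamma(b)=e$. Let $P\in\Gamma$ lie above $q$. Starting from $(\Gamma,P)$, lift the segment of monomial valuations of $\Bbbk$, with levels decreasing from $\infty$ to $1$. We enter each valuation through a zero of $\phi$ and leave it through a pole. Stop at the first valuation $E$ on which $u\not\equiv-1$. We call this path a \textsl{chain}, and $E$ its \textsl{end}.

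On $E$ the function $u$ is nonconstant, with value $-1$ at the entry point. If the chain reaches level $1$, then $v(x)=0$ there, so that valuation is the line $q$. It has $v(y)=1\le v(b)$, so $u\not\equiv-1$ on it. Thus the end exists, and it is a fold, a monomial valuation, or the line $q$.

\begin{lem}\label{chain}
\textup{(i)} The stabilizers of $(\Gamma,P)$ and of the valuations preceding $E$ fix the entry point of $E$.

\textup{(ii)} The stabilizer of the entry point is trivial, unless $E$ is monomial of integer level $n\geq2$ and $\phi|_E$ has a single zero. That zero then has order $n-1$ or $n$.

\textup{(iii)} The stabilizer of $(\Gamma,P)$ is trivial. So $e=1$, and $\Gamma$ has $f$ distinct points above $q$.
\end{lem}

\begin{proof}
(i) It suffices to show that $\phi$ has a single pole on each valuation preceding $E$. Otherwise continue the chain through two of the poles, to ends $E_1\neq E_2$. By $(*)$, $\phi$ has a single zero on each $E_i$, so neither is a fold. Both therefore lie on the monomial segment joining $\sigma$ to the line $q$. The one nearer to $\sigma$ sees the other in the direction $t=0$. This direction is then its zero of $\phi$, contrary to Lemma \ref{line}(b).

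(ii) For a fold use Lemma \ref{fold}. On the line $q$ we have $v(b)=1$, and $b/a=x/u$ has a simple zero at $s$. For monomial $E$ use Lemma \ref{line}(b). If there is a single zero, then $u=-1$ there and $u(0)=\infty$, so $r=1$.

(iii) Otherwise, by conjugacy, all chains with tangent $q$ end in the exceptional case of (ii), with $G_E$ nontrivial and cyclic. This group moves the direction $t=0$. By $(*)$ the null curves issuing from that direction meet no curve lying over a line through the point $q\in\Pd$. Since $u=ax/b$ has a pole at $t=0$, they must meet the polar curve of $x$. So they include the line $q$.

It follows that $s$ is the only singular point on $q$, and that $E$ is the same for all these chains. The pairs $(\Gamma,P)$ concerned form one $G_E$-orbit, so $\sum_\Gamma ef=|G_E|\le n$. Also $v_\Gamma(y/x)\le e/(n-1)$, because $\Gamma$ is not in the direction $t=0$. Intersecting $L$ with the total transform of $q$ gives
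$$d+1-\nu=\textstyle\sum_\Gamma f\,v_\Gamma(y/x)\le n/(n-1)\le2,$$
which contradicts $\nu\le d-2$.
\end{proof}

\begin{pro}\label{small}
If $T\neq\{\sigma\}$, then $\tau\le3$. If moreover $Y=X$, then $\tau\le2$.
\end{pro}

\begin{proof}
Call \textsl{tips} the $(-1)$-curves of $Y$ above $s$; they belong to $T\setminus\{\sigma\}$. As $e=1$, no intersection point of two exceptional curves above $s$ is blown up. So a tip $\Gamma$ meets exactly one other exceptional curve, at its point $\infty$. From $b=x(y/x-a)$ we get, on $Y$,
\begin{equation}\label{tip}
(C_s-\Gamma)|_\Gamma=\infty+(a|_\Gamma)^*(0).
\end{equation}

We first show that $f=1$. The $f$ points of $\Gamma$ above its tangent $q$ are conjugate. By Lemma \ref{pole}, at most one of them is an empty direction. Each of the others is either $\infty$ or the intersection with the invariant line $q$. These three kinds of points are distinguished by their multiplicity in (\ref{tip}) and by the presence of a null curve. Since $G$ acts on $X$, the map $Y\to X$ fails to be a local isomorphism at $f-1$ of these points at least. If $f\geq2$, then $\Gamma$ is nef on $X$ with $K_X\cdot\Gamma\le-f$, contrary to Proposition \ref{big}.

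So $f=1$ and $\tau=|T|$. For the same reason $Y\to X$ is an isomorphism near each tip. Hence all non-null components of $C_s$ are $(-1)$-curves on $X$. They are disjoint, since the sum of two that meet would be nef and orthogonal to $\Lambda$. A member of $T$ which is not a tip must meet a curve contracted by $Y\to X$. There are two cases, and by conjugacy all tips fall in the same one.

\emph{Case 1: $a(\infty)\neq0$.} By (\ref{tip}) each tip meets two null curves, one of which is its tangent. Exactly two points of $\check s$ lie below singular points of $N$, so there are at most two tips.

A member of $T$ which is not a tip meets a fibre of $Y\to X$. This fibre contains an invariant line through $s$. That line is not the tangent of a tip, so it meets $\sigma$. Hence the member is $\sigma$ itself, or $\sigma$ is contracted to one of its points on $X$. By disjointness there is at most one such member, and there is none if $Y=X$.

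\emph{Case 2: $a(\infty)=0$.} Each tip meets a single null curve, on which $v(a)=1$ and $v(b)=2$; this curve has level $2$. All members of $T\setminus\{\sigma\}$ have the same tangent, namely the only point of $\check s$ below a singular point of $N$. Since $\sigma\in T$ implies $Y\neq X$, it suffices to show that there are at most two chains.

At levels $>2$ the function $\phi$ has degree $1$, so no chain ends there. At level $2$ it has simple zeros; let $D$ be its degree. By Lemma \ref{chain} all entry points have trivial stabilizer, so distinct chains have distinct entry points. If $D\geq2$, the same lemma shows that all chains end at level $2$.

If $D\geq3$, they end on the unique monomial valuation of that level, where $\deg u\le2$. So there are at most two.

If $D=2$, then $\deg u=1$ on each end. Take a tip $\Gamma$ farthest from $\sigma$. Its neighbour $E$ meets no other tip, so $E^2=-2$. Let $\Gamma'$ be the second conjugate of $\Gamma$ meeting $E$. Then $\Gamma+E+\Gamma'$ is nef on $X$ and orthogonal to $\Lambda$, which is impossible.

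If $D=1$, Lemma \ref{line}(b) leaves three possible ends: the monomial valuations of levels $2$ and $3/2$, and the line $q$. Each receives at most one chain. An end at level $3/2$ has nontrivial stabilizer. By Lemma \ref{chain}, no chain can then continue to $q$. So again there are at most two chains.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
After \S\ref{low} it remains to exclude $g\geq2$. We claim that $d\le5$ in that case.

If $Y\neq X$, by (F1) some singular point has $\nu>d/2$. There $T\neq\{\sigma\}$, since otherwise $\tau$ would divide $d$, while $d/2<\tau\le d-1$. Proposition \ref{small} gives $d\le5$.

Suppose $Y=X$, and let $s$ satisfy $T=\{\sigma\}$. Then $G_\sigma$, of order $\tau$, acts biregularly near $s$. If it contains some $h\neq1$, the vector field $p\mapsto h(p)-p$ is tangent to $\F$ and has nonzero linear part. So $\nu=1$ whether or not $G_\sigma$ is trivial. With Proposition \ref{small}, all the $m_i$ are thus at most $2$. Now (\ref{noether}) and Proposition \ref{bound} give $d^2+d+1\le6d+4$, so $d\le5$.

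Propositions \ref{bound} and \ref{big} leave only $(d,g)=(5,3)$. By Riemann--Hurwitz, a cyclic cover of $\PP^1$ of degree $5$ has even genus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
A Klein foliation determines the base point of its pencil, which is its only singular point of multiplicity $d$. It also determines the line at infinity, which is the common point of the branch lines. The Galois maps with group $G$ form an irreducible family, of dimension $5$ if $G$ is cyclic and $6$ otherwise. So $\mathcal K_G$ is irreducible of dimension $9$ or $10$. It is closed, because having a point of multiplicity $d$ is a closed condition which forces $g=0$.

The irreducible families $\mathcal D_3$, $\mathcal D_4$ and $\mathcal D_4^\pm$ are generically finite over their spaces of branch curves. These have dimensions $9$, $10$ and $7$. Groups, dimensions and genera, together with $\mathcal D_4^+\neq\mathcal D_4^-$, show that no listed set contains another.

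Finally, $\mathcal K_{\Z/3}$ consists of the foliations given by homogeneous vector fields $l_1^3V_1+l_2^3V_2$ with $V_1,V_2$ constant. So it is birational to a projectivized vector bundle over unordered pairs of lines. A general member of $\mathcal D_3$ determines the ordered triple of lines $(\ell_0,\ell_1,\ell_2)$, by \S\ref{low}. Hence (\ref{D3}) makes $\mathcal D_3$ birational to a projectivized vector bundle over ordered triangles. Both are rational.
\end{proof}

\section{Conclusion}

\noindent The link between quadratic foliations and Geiser involutions has analogues in degrees $3$ and $4$, and none beyond. In degree $3$ it realizes the order $3$ automorphisms of smooth cyclic cubic surfaces as trivolutions with aligned orbits.

\noindent Some questions of \cite{CD} are not treated here. What are the degrees of the two components of $\mathbb G_3$? For which members of $\mathcal D_3$ is the $3$-web formed by $\F$ and its transforms hexagonal? One may also ask which finite subgroups of the Cremona group occur as deck groups of Gauss maps that are not Galois.

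\end{document}
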